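\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sB}{\mathbf{B}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\title{Log canonical centres and balanced sequences of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Termination of flips, balanced MMP, diminished base locus}
\subjclass[2020]{14E30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lazi\'c and Xie that, for a generalised pair with a minimal model, a balanced sequence of flips which satisfies their conjecture on the diminished base locus is finite. The proof does not need their hypothesis on termination in lower dimensions.
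\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Lazi\'c and Xie in \cite{LX25}, a criterion for the termination of a Minimal Model Program (MMP) whose starting point has a minimal model. We deduce it from the negativity lemma and the finiteness of the set of log canonical centres, with no induction on the dimension.

\subsection*{Previous work}
Birkar \cite{Bir07} approached the termination of flips for effective pairs by combining special termination with the ascending chain condition for log canonical thresholds. Moraga \cite{Mor25} and Chen and Tsakanikas \cite{CT23} carried this method over to the pseudoeffective case by means of generalised pairs, or \emph{g-pairs}. Since special termination works by adjunction, the method takes termination in lower dimensions as an input. By different means, Hashizume \cite{Has26} recently proved that every MMP of a projective klt pair $(X,\Delta)$ terminates when $\Delta$ or $K_X+\Delta$ is big.

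Lazi\'c and Xie use the thresholds attached to the Nakayama--Zariski decomposition. They prove a conditional form of special termination, using adjunction, a difficulty function and termination for pseudoeffective g-pairs of lower dimension. They then lift the flips to an MMP of a suitable dlt blowup to reach a contradiction. We are not aware of another proof of their theorem.

\subsection*{Balanced MMP}
Let $(X_1,B_1+M_1)$ be a projective log canonical g-pair, and let
\begin{equation}\label{eq:mmp}
(X_1,B_1+M_1)\overset{\pi_1}{\dashrightarrow}(X_2,B_2+M_2)\overset{\pi_2}{\dashrightarrow}(X_3,B_3+M_3)\overset{\pi_3}{\dashrightarrow}\cdots
\end{equation}
be a sequence of steps of an MMP. Write $D_i:=K_{X_i}+B_i+M_i$. If $(X_1,B_1+M_1)$ has a minimal model, let $D_i=P_i+N_i$ be the Nakayama--Zariski decomposition, and put
\[
\lambda_i:=\sup\big\{t\geq0\mid \big(X_i,(B_i+tN_i)+(M_i+tP_i)\big)\text{ is log canonical}\big\}\in[0,\infty].
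\]
As in \cite{LX25}, the nef divisor lying over $P_i$ is $P_\sigma(p^*D_i)$, for a sufficiently high resolution $p$ of $X_i$; we check in Lemma~\ref{lem:threshold} that this makes sense. The sequence \eqref{eq:mmp} is \emph{balanced} if all $\lambda_i$ vanish.

\subsection*{The main result}
The following is \cite[Conjecture 1.2]{LX25}, where $\sB_-$ is the diminished base locus.

\begin{conj}[Lazi\'c--Xie]\label{conj}
Suppose that the first g-pair in \eqref{eq:mmp} is $\Q$-factorial, NQC and dlt, and that $D_1$ is pseudoeffective. Then:
\begin{itemize}
\item[$(*)$] for every log canonical centre $S\subseteq\sB_-(D_1)$ of $(X_1,B_1+M_1)$, some $\pi_k$ fails to be an isomorphism at the generic point of the strict transform of $S$ on $X_k$.
\end{itemize}
\end{conj}

When $(*)$ holds, we write $k(S)$ for the first such index $k$. There are only finitely many log canonical centres, so these integers are bounded.

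\begin{thm}\label{thm:main}
Let $(X_1,B_1+M_1)$ be a projective log canonical g-pair which has a minimal model, and let \eqref{eq:mmp} be a sequence of steps of an MMP satisfying $(*)$. Let $m$ be the largest of the integers $k(S)$, or $m=0$ if no log canonical centre lies in $\sB_-(D_1)$. Then $\lambda_i=0$ is possible only for $i\leq m$. In particular, if the sequence is balanced, then it terminates.
\end{thm}

The last assertion contains \cite[Theorem 1.3]{LX25}. There it is assumed in addition that the g-pair is $\Q$-factorial, NQC and dlt, that all $\pi_i$ are flips, and that flips terminate for pseudoeffective NQC $\Q$-factorial dlt g-pairs of smaller dimension.

The idea is to follow a single valuation backwards along the MMP. If $\lambda_i=0$, then some valuation $E$ has discrepancy $-1$ on $X_i$ and a larger discrepancy on the minimal model. The first property forces the centre of $E$ on $X_1$ to be a log canonical centre whose generic point is untouched by $\pi_1,\dots,\pi_{i-1}$. The second then places this centre in $\sB_-(D_1)$. Hence $i\leq m$. Only generic points of log canonical centres matter here, so we never need the flipping loci to be \emph{disjoint} from the centres. For this reason special termination, adjunction, dlt blowups and lifted MMPs can all be omitted.

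The ingredients are not new. Combining monotonicity of discrepancies with finiteness of log canonical centres is the opening step of Shokurov's special termination; see \cite{Fuj07,LMT23}. Lazi\'c and Xie extract a valuation from a vanishing threshold in \cite[Section 6]{LX25}, and they compare discrepancies and negative parts along an MMP in \cite[Lemmas 3.1 and 4.1]{LX25}. Our contribution is the observation that these elementary facts already prove the theorem. We establish them from the definitions in Sections~\ref{sec:prelim} and~\ref{sec:balanced}, and conclude in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Varieties are normal and projective over $\C$, and divisors have real coefficients. Canonical divisors on birational varieties are defined by the same rational form. If $E$ is a divisorial valuation over $X$, then $c_X(E)$ is its centre on $X$. For an $\R$-Cartier divisor $\Delta$ on $X$, the number $\mult_E\Delta$ is the coefficient of $E$ in the pullback of $\Delta$ to a model on which $E$ is a divisor.

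Besides resolution of singularities, we use two textbook facts.
\begin{itemize}
\item[(F1)] \emph{The negativity lemma} \cite[Lemma 3.39]{KM98}, \cite[Lemma 2.3.26]{Fuj17}. Let $h\colon W\to Z$ be a birational morphism, and let $G$ be an $\R$-Cartier divisor on $W$ such that $-G$ is $h$-nef and $h_*G\geq0$. Then $G\geq0$, and every fibre of $h$ which meets $\Supp G$ is contained in $\Supp G$.
\item[(F2)] \emph{Discrepancies in the log smooth case} \cite[Corollary 2.31]{KM98}, \cite[Corollary 2.11]{Kol13}. Let $W$ be smooth, and let $\Delta$ have simple normal crossing support and coefficients in $(-\infty,1]$. Then all discrepancies of $(W,\Delta)$ are at least $-1$. The centre of a valuation with discrepancy $-1$ is an irreducible component of an intersection of components of $\Delta$ with coefficient $1$.
\end{itemize}

\subsection{Generalised pairs}
A \emph{g-pair} $(X,B+M)$, in the sense of \cite{BZ16}, is given by an effective divisor $B$ on $X$, a birational morphism $p\colon W\to X$ and a nef $\R$-Cartier divisor $M_W$ on $W$, such that $M=p_*M_W$ and $D:=K_X+B+M$ is $\R$-Cartier. We call $M_W$ the \emph{nef part}, and we freely replace it by its pullback to a higher model. Define $B_W$ by
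\begin{equation}\label{eq:BW}
K_W+B_W+M_W=p^*D.
\end{equation}
The \emph{discrepancy} of a prime divisor $E$ on such a model $W$ is $a(E,X,B+M):=-\mult_EB_W$. The g-pair is \emph{log canonical} if all its discrepancies are at least $-1$. In that case its \emph{log canonical centres} are the centres on $X$ of the valuations with discrepancy $-1$.

The discrepancies of the g-pair are those of $(W,B_W)$. Take $W$ smooth and $\Supp B_W$ with simple normal crossings. By (F2), the g-pair is log canonical exactly when the coefficients of $B_W$ are at most $1$, and it then has finitely many log canonical centres.

\subsection{MMP and minimal models}
Let $\pi\colon(X,B+M)\dashrightarrow(X',B'+M')$ be a birational map between g-pairs with the same nef part, and put $D':=K_{X'}+B'+M'$.

The map $\pi$ is a \emph{step of an MMP} if $B'=\pi_*B$ and $\pi=(\theta')^{-1}\circ\theta$ for birational morphisms $\theta\colon X\to Z$ and $\theta'\colon X'\to Z$, where $\theta'$ contracts no divisor, $-D$ is $\theta$-ample and $D'$ is $\theta'$-ample. Flips and divisorial contractions are of this form.

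The map $\pi$ is a \emph{minimal model} if $D'$ is nef, $B'$ is the sum of $\pi_*B$ and of the prime divisors contracted by $\pi^{-1}$, and $a(F,X,B+M)<a(F,X',B'+M')$ for each prime divisor $F$ contracted by $\pi$. This covers minimal models both in the usual sense and in the sense of Birkar--Shokurov.

In either case, let $p\colon W\to X$ and $q\colon W\to X'$ be a common resolution carrying the nef part. By \eqref{eq:BW}, the divisor $G:=p^*D-q^*D'$ satisfies
\begin{equation}\label{eq:G}
\mult_EG=a(E,X',B'+M')-a(E,X,B+M)
\end{equation}
for every divisorial valuation $E$. The next statement is the usual monotonicity lemma; compare \cite[Lemma 3.38]{KM98} and \cite[Lemma 2.8]{LMT23}.

\begin{lem}\label{lem:mono}
Let $(X,B+M)$ be log canonical, and let $\pi$ be a step of an MMP or a minimal model.
\begin{itemize}
\item[(a)] The divisor $G$ is effective and $q$-exceptional. In particular, discrepancies do not decrease under $\pi$, and $(X',B'+M')$ is log canonical.
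\item[(b)] If $\pi$ is a step of an MMP which preserves the discrepancy of $E$, then $\pi$ is an isomorphism at the generic point of $c_X(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\pi$ is a minimal model. Then $-G$ is $p$-nef, and $p_*G\geq0$ by \eqref{eq:G}, so $G\geq0$ by (F1). A prime divisor $F$ on $X'$ either is a divisor on $X$, with the same discrepancy, or has discrepancy $-1$ on $X'$. In both cases $\mult_FG\leq0$ by \eqref{eq:G}. Thus $G$ is $q$-exceptional.

Suppose that $\pi$ is a step of an MMP, and set $h:=\theta\circ p=\theta'\circ q$. Every prime divisor on $X'$ is a divisor on $X$ with the same discrepancy, so $q_*G=0$ and hence $h_*G=0$. For a curve $C$ contracted by $h$ we have
\[
G\cdot C=D\cdot p_*C-D'\cdot q_*C\leq0,
\]
with equality only if both $p$ and $q$ contract $C$. By (F1) we obtain $G\geq0$, which proves (a).

Let $T\subseteq Z$ be the closed set over which $\theta$ or $\theta'$ has a fibre of positive dimension. Over $Z\setminus T$ both morphisms are isomorphisms, by Zariski's main theorem. Each fibre of $h$ over $T$ contains a curve $C$ with $G\cdot C<0$, so $h^{-1}(T)\subseteq\Supp G$ by (F1). In (b) we may take $E$ to be a divisor on $W$. It is not a component of $G$ by \eqref{eq:G}, hence $h(E)\not\subseteq T$, and (b) follows.
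\end{proof}

\subsection{Nakayama--Zariski decomposition and diminished base locus}
For an $\R$-Cartier divisor $D$ on $X$, let $|D|_\R$ be the set of effective divisors $\R$-linearly equivalent to $D$. The \emph{diminished base locus} is
\[
\sB_-(D):=\bigcup_{A}\ \bigcap_{\Delta\in|D+A|_\R}\Supp\Delta,
\]
where $A$ runs over the ample $\R$-divisors. It is empty if $D$ is nef, since each $D+A$ is then ample.

Given a divisorial valuation $E$, choose a big and basepoint free Cartier divisor $H$ on $X$, and set
\[
s_H(\varepsilon):=\inf\{\mult_E\Delta\mid\Delta\in|D+\varepsilon H|_\R\},\qquad
\sigma_E(D):=\lim_{\varepsilon\downarrow0}s_H(\varepsilon)\in[0,\infty],
\]
with $\inf\emptyset=\infty$. A general member of $|H|$ does not contain $c_X(E)$, so $s_H$ is non-increasing and the limit exists. The limit is independent of $H$. Indeed, if $H'$ is another choice, then bigness gives $rH\sim H'+\Gamma$ with $r>0$ and $\Gamma\geq0$, whence $s_H(r\varepsilon)\leq s_{H'}(\varepsilon)+\varepsilon\mult_E\Gamma$; now let $\varepsilon\to0$ and use symmetry.

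For $D$ pseudoeffective and $H$ very ample, this is Nakayama's definition \cite[Chapter III]{Nak04}. The \emph{Nakayama--Zariski decomposition} $D=P_\sigma(D)+N_\sigma(D)$ is given by $N_\sigma(D):=\sum\sigma_F(D)F$, the sum being over the prime divisors $F$ on $X$.

We need two well-known properties; for (a) compare \cite[Lemma 2.16]{GL13}.

\begin{lem}\label{lem:sigma}
Let $D$ be an $\R$-Cartier divisor on $X$, and let $E$ be a divisorial valuation over $X$.
\begin{itemize}
\item[(a)] If $f\colon W\to X$ is a resolution and $G\geq0$ is $f$-exceptional, then
\[
\sigma_E(f^*D+G)=\sigma_E(D)+\mult_EG.
\]
\item[(b)] If $\sigma_E(D)>0$, then $c_X(E)\subseteq\sB_-(D)$. In particular, $\sigma_E(D)=0$ if $D$ is nef.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be very ample on $X$. A divisor $\Delta\sim_\R D+\varepsilon H$ is effective if and only if $f^*\Delta+G$ is effective. As $X$ and $W$ have the same function field, $\Delta\mapsto f^*\Delta+G$ is therefore a bijection from $|D+\varepsilon H|_\R$ onto $|f^*D+G+\varepsilon f^*H|_\R$. Since $f^*H$ is big and basepoint free, this gives (a).

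If $\sigma_E(D)>0$, then $s_H(\varepsilon)>0$ for some $\varepsilon>0$. Every member of $|D+\varepsilon H|_\R$ then contains $c_X(E)$ in its support, which gives (b).
\end{proof}

\section{Balanced MMP}\label{sec:balanced}

In this section we translate the condition $\lambda_i=0$ into a statement about discrepancies. Fix a sequence \eqref{eq:mmp} and a minimal model $(Y,B_Y+M_Y)$ of $(X_1,B_1+M_1)$, and abbreviate
\[
D_Y:=K_Y+B_Y+M_Y,\qquad a_i(E):=a(E,X_i,B_i+M_i),\qquad a_Y(E):=a(E,Y,B_Y+M_Y).
\]

\begin{lem}\label{lem:formula}
For every $i$ and every divisorial valuation $E$ we have $\sigma_E(D_i)=a_Y(E)-a_i(E)$.
\end{lem}

\begin{proof}
Let $\pi$ be as in Lemma~\ref{lem:mono}. Applying Lemma~\ref{lem:sigma}(a) to both sides of $p^*D=q^*D'+G$ gives $\sigma_E(D)=\sigma_E(D')+\mult_EG$. By \eqref{eq:G}, the sum of $\sigma_E$ and the discrepancy of $E$ is thus unchanged by $\pi$. Using this for $\pi_1,\dots,\pi_{i-1}$ and for $X_1\dashrightarrow Y$, we find
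\[
a_i(E)+\sigma_E(D_i)=a_1(E)+\sigma_E(D_1)=a_Y(E)+\sigma_E(D_Y).
\]
Finally, $\sigma_E(D_Y)=0$ because $D_Y$ is nef.
\end{proof}

\begin{lem}\label{lem:threshold}
Each $\lambda_i$ is well defined. If $\lambda_i=0$, then there is a divisorial valuation $E$ such that $a_i(E)=-1<a_Y(E)$.
\end{lem}

\begin{proof}
Let $p\colon W\to X_i$ and $q\colon W\to Y$ be a common resolution carrying $M_W$, and set $G:=p^*D_i-q^*D_Y$. By \eqref{eq:G} and Lemmas~\ref{lem:formula} and~\ref{lem:sigma}(a), every prime divisor $E$ on $W$ satisfies
\[
\mult_EG=a_Y(E)-a_i(E)=\sigma_E(D_i)=\sigma_E(p^*D_i).
\]
Hence $G=N_\sigma(p^*D_i)\geq0$ and $p_*G=N_i$. Consequently $P_\sigma(p^*D_i)=q^*D_Y$ is nef, is compatible with pullback to higher models, and pushes forward to $P_i$. So for $t\geq0$ we have a g-pair $\big(X_i,(B_i+tN_i)+(M_i+tP_i)\big)$ with nef part $M_W+tq^*D_Y$, and $\lambda_i$ is well defined.

Write $K_W+B_W+M_W=p^*D_i$, and choose $W$ so that $\Supp B_W\cup\Supp G$ has simple normal crossings. Since
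\[
K_W+(B_W+tG)+(M_W+tq^*D_Y)=p^*\big((1+t)D_i\big),
\]
the g-pair above is log canonical exactly when the coefficients of $B_W+tG$ are at most $1$. This holds for $t=0$ by Lemma~\ref{lem:mono}(a). It therefore holds for small $t>0$ as well, unless some component $E$ of $G$ has coefficient $1$ in $B_W$. Such a component satisfies $a_i(E)=-1<a_Y(E)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\lambda_i=0$. Take $E$ as in Lemma~\ref{lem:threshold}, and set $S:=c_{X_1}(E)$. By Lemma~\ref{lem:mono}(a),
\[
-1\leq a_1(E)\leq a_2(E)\leq\dots\leq a_i(E)=-1,
\]
so equality holds throughout. In particular, $S$ is a log canonical centre of $(X_1,B_1+M_1)$. Moreover, $\sigma_E(D_1)=a_Y(E)+1>0$ by Lemma~\ref{lem:formula}, hence $S\subseteq\sB_-(D_1)$ by Lemma~\ref{lem:sigma}(b).

By Lemma~\ref{lem:mono}(b), for each $j<i$ the map $\pi_j$ is an isomorphism at the generic point of $c_{X_j}(E)$. It sends this point to the generic point of $c_{X_{j+1}}(E)$, so these centres are the successive strict transforms of $S$. Therefore $i\leq k(S)\leq m$.

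In a balanced sequence this bound applies to every index $i$, so the sequence is finite.
\end{proof}

\begin{rem}
By \cite[Proposition 1.1]{LX25}, the termination of an MMP of a projective NQC log canonical g-pair with a minimal model is equivalent to that of a balanced MMP of some $\Q$-factorial NQC dlt g-pair of the same dimension, again with a minimal model. That reduction rests on the ascending chain condition for log canonical thresholds and was not used above. Combined with Theorem~\ref{thm:main}, it shows that Conjecture~\ref{conj} in dimension $n$ alone implies the termination of every MMP of an $n$-dimensional projective NQC log canonical g-pair which has a minimal model.
\end{rem}

\end{document}
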